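\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Adaptive Lasso under Restricted Eigenvalues:\\
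Sharp Signal Strength and the Price of Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact variable selection when the design satisfies only a restricted eigenvalue condition of order $s$ with constant $1/K$. For every $\eta>0$, a preconditioned and iterated adaptive Lasso succeeds once the nonzero coefficients exceed
$\sigma n^{-1/2}\{(2+\eta)K\sqrt{2\log p}+C_\eta K^2\sqrt{\log(ep/s)}\}$.
No method can improve the order of the first term, nor its constant when $s=p^{1-o(1)}$. A lower bound for low-degree polynomials matches the second term over a wide range of parameters. We also treat random designs and Gaussian graphical models.
\end{abstract}

\section{Introduction}

Restricted eigenvalue conditions were introduced to control the estimation error of the Lasso \citep{BRT}. \citet{ZGB} showed that they also permit exact model selection by the adaptive Lasso of \citet{Zou}, provided that the model is very sparse and its coefficients are large. This paper asks how large the coefficients really have to be. The answer has a statistical part and a computational part, and the restricted eigenvalue enters the two with different powers.

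\subsection{Variable selection in linear models}

We observe
\begin{equation}\label{eq:model}
Y=X\beta+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n),
\end{equation}
where $X$ is an $n\times p$ matrix, $p\ge2$, and $S=\supp(\beta)$ has at most $s$ elements. Put $\bmin=\min_{j\in S}|\beta_j|$. For now let the columns of $X$ have norm at most $\sqrt n$, and let $X$ satisfy the condition $RE(s,3,X)$ with constant $1/K$ (see Section~\ref{sec:RE}).

With the design constants held fixed, the general fixed-design result of \citet[Corollary 4.4]{ZGB} requires $s\lesssim\sqrt{n/\log p}$ and $\bmin\gtrsim s\sigma\sqrt{\log p/n}$. The best later guarantees that we know of remove the factor $s$ and the sparsity restriction. They amount to
\begin{equation}\label{eq:old}
\bmin\gtrsim K^2\sigma\sqrt{\log p/n}
\end{equation}
\citep{TZhang,FZ}. Exhaustive search needs only $\bmin\gtrsim K\sigma\sqrt{\log p/n}$. One would like an efficient method that does as well as exhaustive search, with the sharp constant and no further hypothesis.

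We prove that for every $\eta>0$, a sequence of convex programs recovers $S$ with probability tending to one if
\begin{equation}\label{eq:new}
\bmin\ge\frac{\sigma}{\sqrt n}\Bigl\{(2+\eta)K\sqrt{2\log p}+C_\eta K^2\sqrt{\log(ep/s)}\Bigr\}.
\end{equation}
This bound and the accompanying lower bounds give the following picture.
\begin{enumerate}
\item If $K^2\log(ep/s)=o(\log p)$, then \eqref{eq:new} improves \eqref{eq:old} by a factor of order $K$ and reaches $2\sqrt2\,K\sigma\sqrt{\log p/n}$. This is the minimax threshold, constant included (Corollary~\ref{cor:sharp}). The regime contains bounded $K$ with $p\asymp n$ and $s$ of order $n/\log p$ up to logarithmic factors.
\item The second term of \eqref{eq:new} cannot be reduced within the framework of low-degree polynomials, when $p^a\le s\le p/(\log p)^{20}$ and $K\le s^{1/5}$ (Corollary~\ref{cor:low}). In particular, for $s\le p^{1-a}$ the orders of \eqref{eq:old} and \eqref{eq:new} agree, and in this framework the gap to exhaustive search is real.
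\item If the restricted eigenvalue bound holds on the larger cone $\norm\gamma_1\le4\sqrt s\norm\gamma_2$, then $K^2$ can be replaced by $K\min\{K,\sqrt{n/s}\}$ (Corollary~\ref{cor:strong}). This too has a matching low-degree bound.
\end{enumerate}

\subsection{Covariance selection in Gaussian graphical models}

The graph of a Gaussian vector can be found by regressing each variable on the others \citep{MB}. For maximal degree $s$, the analysis of \citet{ZGB} needs $n\gtrsim K^4s^2\log p$. We obtain a bound of the form \eqref{eq:new} for $n\gtrsim K^2s\log p$. Up to $s$ common factors of arbitrary strength may be present without affecting the bound.

\subsection{Related work}

Two-stage methods were studied further by \citet{GBZ} and \citet{FXZ}; their guarantees for exact selection involve a factor of at least $\sqrt s$. \citet{CZhang} and \citet{TZhang} removed this factor under upper and lower sparse eigenvalue conditions, and \citet{FZ} did so for concave penalties under a restricted eigenvalue condition alone. Our reweighting rule is the capped-$\ell_1$ iteration of \citet{TZhang}, and the idea of counting misclassified variables from stage to stage is his. These selection results use a penalty of order $\sigma\sqrt{\log p/n}$. Smaller penalties are known to help in estimation \citep{BLT,FZ}, but they let many noise variables into the fit. We control those variables one coordinate at a time, by symmetry and Gaussian concentration. Concentration of Lipschitz functionals of the Lasso was used for prediction by \citet{BT}.

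Sharp constants for selection are known for orthogonal designs \citep{BNST} and when the restricted isometry constant tends to zero \citep{Ndaoud}. See \citet{NT} and \citet{CLTZ} for designs with independent entries. Our designs need not be close to isometries.

Transforming the rows before running the Lasso goes back at least to \citet{JR}, \citet{CHL} and \citet{CBM}. Our transformation is of ridge type, as in \citet{CHL}. Its weights solve a $D$-optimal design problem, and we use the optimality conditions as \citet{KW} did.

\citet{Wain} and \citet{GA} give the sample complexity of exhaustive search. \citet{ZWJ} and \citet{GA} show, under worst-case complexity assumptions, that efficient methods must depend on the restricted eigenvalue. Our hard instance starts from the negatively spiked model that \citet{KKMR} and \citet{BDT} used to bound the sample size for prediction. We add a hidden non-Gaussian direction in the manner of \citet{DKS}, which is what makes the logarithmic factors match.

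\subsection{Organization of the paper}

Section~\ref{sec:general} defines the procedure and states the general theorem. Section~\ref{sec:RE} relates its hypothesis to standard conditions. Sections~\ref{sec:fixed}--\ref{sec:graph} cover fixed designs, random designs and graphical models. Lower bounds are stated in Section~\ref{sec:lower}, and Section~\ref{sec:discussion} lists what remains open. The proofs follow. Unless stated otherwise, $c$ and $C$ are positive absolute constants.

\section{The preconditioned adaptive Lasso and its general properties}\label{sec:general}

\subsection{The multi-stage procedure}

Write $Z=X/\sqrt n$. The tuning parameters are $s$ and three positive numbers $\rho,\lambda,b$. Let $V$ be a diagonal $p\times p$ matrix that maximizes
\begin{equation}\label{eq:V}
\log\det(I_n+ZVZ^T)-\rho^2\tr V\qquad\text{subject to}\quad V_{jj}\ge\frac{s}{p\rho^2}\ \text{ for all }j.
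\end{equation}
The objective is concave and tends to $-\infty$ with $\tr V$, so a maximizer exists. Set $\Theta=(I_n+ZVZ^T)^{-1}$. For $U\subseteq\{1,\dots,p\}$, take any solution of the weighted Lasso
\begin{equation}\label{eq:WL}
\hat\beta(U)\in\argmin_{\gamma\in\R^p}\ \frac1{2n}\norm{\Theta^{1/2}(Y-X\gamma)}_2^2+\lambda\sum_{j\notin U}|\gamma_j|.
\end{equation}
The weights are updated by
\begin{equation}\label{eq:iter}
U_0=\emptyset,\qquad U_{t+1}=\{j:|\hat\beta_j(U_t)|>b\}.
\end{equation}
The selected model is $\hat S=U_T$, where $T=\lfloor\log_4s\rfloor+1$. In all, we solve $T+1$ convex programs.

\subsection{Variable selection with the multi-stage procedure}

Let $\norm\gamma_{q,s}=\max_{|J|\le s}\norm{\gamma_J}_q$. For a real number $m\in[1,s]$, define
\begin{equation}\label{eq:cone}
\cC(s,m)=\bigl\{\gamma:\norm\gamma_1\le4\max(\norm\gamma_{1,s},\sqrt m\norm\gamma_{2,s})\bigr\},\qquad
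\kappa(s,m)=\min_{0\ne\gamma\in\cC(s,m)}\frac{\norm{Z\gamma}_2}{\norm\gamma_{2,s}}.
\end{equation}
The usual restricted eigenvalue is $\kappa(s,1)$. We measure the size of the columns by
\[
d_h=\min_{\dim H\le h}\ \max_j\ \operatorname{dist}(Z_j,H),
\]
where $H$ runs over linear subspaces of $\R^n$. Thus $d_0=\max_j\norm{Z_j}_2$ and $d_n=0$.

\begin{theorem}\label{thm:main}
Consider \eqref{eq:model} with fixed $X$ and $|S|\le s\le\min(n,p)$. Let $1\le m\le s$ and $0<\kappa\le\kappa(s,m)$, and let $\Delta>0$ satisfy
\begin{equation}\label{eq:Delta}
\Delta^2\ge\min_{s\le h\le n}\Bigl\{\frac hm+\frac{d_h^2}{\kappa^2}\Bigr\}.
\end{equation}
For $0<\eta\le1/9$ and $0<\alpha<1$, choose
\[
\rho=\frac{\kappa\Delta}\eta,\qquad
\lambda=54\rho\sigma\sqrt{\frac{\log(ep/s)}n},\qquad
b=\frac\sigma{\kappa\sqrt n}\Bigl\{\frac{\sqrt{2\log(2p/\alpha)}}{1-\eta}+\frac{140\Delta}\eta\sqrt{\log(ep/s)}\Bigr\}.
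\]
If $\bmin\ge2b$, then $\PP(\hat S=S)\ge1-\alpha-p^{-2}$.
\end{theorem}

The proof is in Section~\ref{sec:final}. The columns need not be normalized, and $\sigma$ may be any upper bound on the noise level. We have not optimized the constants $54$ and $140$.

The design constants need not be known. This follows from a standard property of information criteria, whose short proof we include. Let $P_A$ be the projection onto the columns indexed by $A$.

\begin{proposition}\label{prop:ic}
If $|S|\le s$, $\kappa(s,1)\ge\kappa>0$ and $\bmin\ge15\sigma\kappa^{-1}\sqrt{\log p/n}$, then with probability at least $1-2p^{-2}$ the set $S$ is the unique minimizer, over all $A\subseteq\{1,\dots,p\}$, of
\[
\operatorname{IC}(A)=\norm{Y-P_AY}_2^2+45\sigma^2|A|\log p.
\]
\end{proposition}

\begin{remark}
One may therefore run the procedure for every $s$ and for $\kappa,\Delta$ on dyadic grids, and keep the output with the smallest value of $\operatorname{IC}$. If the grids cover the true values, the required $\bmin$ grows by a constant factor only.
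\end{remark}

\section{Restricted eigenvalue conditions}\label{sec:RE}

\subsection{Conditions for fixed design}

\begin{assumption}[$RE(s,3,X)$; \citealp{BRT}]\label{ass:RE}
There is $K<\infty$ such that $\norm{\gamma_J}_2\le K\norm{Z\gamma}_2$ whenever $|J|\le s$ and $\norm{\gamma_{J^c}}_1\le3\norm{\gamma_J}_1$.
\end{assumption}

It suffices to check the set $J$ of the $s$ largest coordinates, so the assumption says exactly that $\kappa(s,1)\ge1/K$. It is implied by the condition $RE(s,s,3,X)$ used by \citet{ZGB}, with the same $K$. At the other end,
\begin{equation}\label{eq:incl}
\cC(s,m)\subseteq\cC(s,s)=\{\gamma:\norm\gamma_1\le4\sqrt s\norm\gamma_{2,s}\}.
\end{equation}
Hence a bound on $\kappa(s,s)$ follows from the strong restricted eigenvalue condition of \citet{BLT}. The next lemma connects the two ends. It uses Maurey's sampling argument, as in \citet{RZ} and \citet{Oliveira}.

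\begin{lemma}\label{lem:maurey}
For any matrix $Z$ and $1\le m\le s$, we have $\kappa(s,m)^2\ge\kappa(s,1)^2-16d_0^2m/s$.
\end{lemma}

\subsection{Conditions for random design}

We use the following theorem of \citet{RWY}. If $G$ has $n$ independent $N(0,\Sigma)$ rows and $\max_j\Sigma_{jj}\le1$, then with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:RWY}
\frac{\norm{G\gamma}_2}{\sqrt n}\ge\frac14\norm{\Sigma^{1/2}\gamma}_2-9\sqrt{\frac{\log p}n}\,\norm\gamma_1\qquad\text{for all }\gamma\in\R^p.
\end{equation}

\begin{assumption}\label{ass:Sigma}
$\Sigma=\Sigma_0+\Sigma_1$, where both matrices are positive semidefinite, $\Sigma_1$ has rank at most $s$, $\max_j(\Sigma_0)_{jj}\le1$, and $\norm\gamma_{2,s}\le K\norm{\Sigma_0^{1/2}\gamma}_2$ for all $\gamma\in\cC(s,1)$.
\end{assumption}

The case $\Sigma_1=0$ contains the random design assumption of \citet{ZGB}.

\section{The adaptive Lasso with fixed design}\label{sec:fixed}

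\begin{corollary}[Variable selection under restricted eigenvalues]\label{cor:fixed}
Let $|S|\le s$, let the columns of $X$ have norm at most $\sqrt n$, and let Assumption~\ref{ass:RE} hold. Fix $0<\eta\le1/9$ and $0<\alpha<1$. Tune the procedure as in Theorem~\ref{thm:main} with $\kappa=\sqrt{1-\eta}/K$ and $\Delta=K\sqrt{17/\eta}$. If
\[
\bmin\ge\frac\sigma{\sqrt n}\Bigl\{2(1+2\eta)K\sqrt{2\log(2p/\alpha)}+1300\,\eta^{-3/2}K^2\sqrt{\log(ep/s)}\Bigr\},
\]
then $\PP(\hat S=S)\ge1-\alpha-p^{-2}$.
\end{corollary}

Taking $\alpha=p^{-\eta}$ and renaming $\eta$ gives \eqref{eq:new}. There is no separate condition on the sparsity.

\begin{corollary}[Variable selection on the larger cone]\label{cor:strong}
Let $|S|\le s$ and $\kappa(s,s)\ge\kappa>0$, with no bound on the column norms. With suitable tuning, $\PP(\hat S=S)\ge1-2p^{-2}$ whenever
\begin{equation}\label{eq:strong}
\bmin\ge\frac{C\sigma}{\kappa\sqrt n}\Bigl\{\sqrt{\log p}+\min\Bigl(\frac{d_s}\kappa,\sqrt{\frac ns}\Bigr)\sqrt{\log(ep/s)}\Bigr\}.
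\end{equation}
\end{corollary}

For normalized columns $d_s\le1$, and \eqref{eq:strong} improves on \eqref{eq:old} at every $p$ once $\kappa^2\ll s/n$. Its dependence on $1/\kappa$ is then linear, however small $\kappa$ is.

\section{The adaptive Lasso with random design}\label{sec:random}

\begin{theorem}\label{thm:random}
Let $X$ have independent $N(0,\Sigma)$ rows, independent of $\epsilon$, and let $|S|\le s\le p$. Suppose that Assumption~\ref{ass:Sigma} holds, that $n\ge CK^2s\log p$, and that
\[
\bmin\ge\frac{C\sigma}{\sqrt n}\Bigl\{K\sqrt{\log p}+K^2\sqrt{\log(ep/s)}\Bigr\}.
\]
Then the procedure tuned with $\kappa=1/(8K)$, $\Delta=17K$, $\eta=1/9$ and $\alpha=p^{-2}$ satisfies $\PP(\hat S=S)\ge1-Cp^{-2}$.
\end{theorem}

\section{The adaptive Lasso in Gaussian graphical modeling}\label{sec:graph}

Observe $n$ independent $N(0,\Sigma)$ vectors and put $Q=\Sigma^{-1}$. The regression of variable $i$ on the others has coefficients $-Q_{ij}/Q_{ii}$ and noise variance $1/Q_{ii}$. Let $\sigma_i^2\ge1/Q_{ii}$ be given; if $\Sigma_1=0$, one can take $\sigma_i=1$. We run the procedure of Theorem~\ref{thm:random} at each node, and join $i$ and $j$ if either selects the other.

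\begin{theorem}\label{thm:graph}
Let the graph of $Q$ have maximal degree at most $s<p$, where $p\ge3$. Suppose that Assumption~\ref{ass:Sigma} holds, that $n\ge CK^2s\log p$, and that
\[
\frac{|Q_{ij}|}{Q_{ii}}\ge\frac{C\sigma_i}{\sqrt n}\Bigl\{K\sqrt{\log p}+K^2\sqrt{\log(ep/s)}\Bigr\}\qquad\text{whenever $i\ne j$ and $Q_{ij}\ne0$}.
\]
Then the graph is recovered with probability at least $1-C/p$.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

Let $\cM(m,\kappa,\underline\beta)$ be the class of pairs $(X,\beta)$ with column norms at most $\sqrt n$, $\kappa(s,m)\ge\kappa$, $|S|\le s$ and $\bmin\ge\underline\beta$. The class shrinks as $m$ grows. The designs we construct satisfy $\norm{Z\gamma}_2\ge\kappa\norm\gamma_2$ on $\cC(s,m)$, so they also satisfy $RE(s,s,3,X)$ with constant $\kappa$.

\subsection{Arbitrary selectors}

The next proposition transfers familiar bounds \citep{Wain,BNST} to this class.

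\begin{proposition}\label{prop:info}
Let $\kappa\le1/16$, $2s\le p$, $p\ge16$ and $s\log p\le cn$.
\begin{enumerate}
\item[(a)] If $\underline\beta\le c\sigma\kappa^{-1}\sqrt{\log p/n}$, every selector has maximal error probability at least $1/2$ on $\cM(s,\kappa,\underline\beta)$.
\item[(b)] Let $s\to\infty$ and $s\log p=o(n)$. If $\underline\beta\le(2-\eta)\sigma\kappa^{-1}\sqrt{2\log s/n}$ for a fixed $\eta>0$, this maximal error probability tends to one.
\end{enumerate}
\end{proposition}

\begin{corollary}[Sharp threshold]\label{cor:sharp}
Let $p\to\infty$, $K\ge16$, $2s\le p$, $s\log p=o(n)$ and $K^2\log(ep/s)=o(\log p)$. Put $\beta^*=2\sqrt2\,K\sigma\sqrt{\log p/n}$ and fix $\eta\in(0,1)$. Our procedure recovers $S$ with probability tending to one, uniformly on $\cM(1,1/K,(1+\eta)\beta^*)$. Every selector has maximal error probability tending to one on $\cM(1,1/K,(1-\eta)\beta^*)$.
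\end{corollary}

\subsection{Low-degree polynomials}

Proposition~\ref{prop:ic} shows that the second term of \eqref{eq:new} is not needed by exhaustive search. A lower bound for it must therefore restrict computation. We use the low-degree framework \citep{Hopkins,KWB}, in which the failure of polynomials of superlogarithmic degree is taken as evidence that no polynomial-time test exists. The theorem itself is unconditional.

\begin{theorem}\label{thm:low}
Fix $a\in(0,1/4]$. There is $c=c(a)>0$ with the following property. Let $n\ge n_0\to\infty$, $1\le m\le s$ and $0<\kappa\le c$. Put $N=\max(m,n_0\kappa^2)$, and assume that
\[
n_0(\log n_0)^{18}\le p\le n_0^{1/a},\qquad s\log p\le cn_0,\qquad\min(s,N)\ge n_0^{1/2+a}.
\]
Then there are a prior on $(X,\beta)$, inducing through \eqref{eq:model} a law $\PP$ of $(X,Y)$, and a second law $\QQ$, such that:
\begin{enumerate}
\item[(a)] with prior probability tending to one, $(X,\beta)\in\cM(m,\kappa,\underline\beta)$, where
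\[
\underline\beta=\frac{c\sigma}{\kappa\sqrt n}\sqrt{\frac{n_0}N\log\frac p{n_0}}\,;
\]
\item[(b)] any selector that is uniformly consistent on this class yields, with one more matrix--vector product, a test of $\QQ$ against $\PP$ whose two error probabilities tend to zero;
\item[(c)] for $D=\lfloor\min\{(p/n_0)^{1/12},n_0^{a/16}\}\rfloor$,
\[
|\E_\PP f-\E_\QQ f|\le o(1)\sqrt{\operatorname{Var}_\QQ f},
\]
uniformly over $f\in L^2(\QQ)$ that are polynomials of degree at most $D$ in $X$, with arbitrary dependence on $Y$.
\end{enumerate}
\end{theorem}

The degree $D$ is at least of order $(\log p)^{3/2}$. It is a power of $p$ when $p\ge n_0^{1+a}$.

\begin{corollary}\label{cor:low}
Fix $a>0$. Let $p\to\infty$, $p^a\le s\le p/(\log p)^{20}$, $n\ge C_as\log p$ and $C_a\le K\le s^{1/5}$. Then the conclusions of Theorem~\ref{thm:low} hold, with a degree $D\gtrsim(\log p)^{3/2}$, for the class $\cM(1,1/K,\underline\beta)$ with
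\[
\underline\beta=c_aK^2\sigma\sqrt{\log(p/s)/n}.
\]
\end{corollary}

Taking instead $m=s$ and $n_0=n$ matches the second term of \eqref{eq:strong} for normalized columns. This holds for all $\kappa\le c$, provided that $n^{1/2+a}\le s\le cn/\log p$ and $n^{1+a}\le p\le n^{1/a}$.

\section{Discussion}\label{sec.discussion}\label{sec:discussion}

The statement one would most want is that a restricted eigenvalue condition alone lets an efficient method reach the minimax threshold. Corollary~\ref{cor:sharp} proves this, with the sharp constant, when $K^2\log(ep/s)=o(\log p)$. In the range of Corollary~\ref{cor:low}, it fails for low-degree methods once $K^2\log(p/s)\gg\log p$, and \eqref{eq:new} gives the size of the loss.

There are three limitations. First, Theorem~\ref{thm:low} concerns polynomials; it is not a reduction from a standard complexity assumption. Second, it does not cover $s=p^{o(1)}$, nor extremely small restricted eigenvalues for which no $n_0$ satisfies its hypotheses. We do not know the best efficient rate in those cases. Third, our procedure uses about $\log_4s$ stages, and we make no such claim for the original two-stage method.

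\section{Analysis of the weighted Lasso}\label{sec:analysis}

Throughout this section the hypotheses of Theorem~\ref{thm:main} hold. Write
\[
\tilde Z=\Theta^{1/2}Z,\qquad\Gamma=\tilde Z^T\tilde Z,\qquad\tilde\kappa=(1-\eta)\kappa,\qquad\sigma_n=\sigma/\sqrt n,\qquad\epsilon=\sigma\xi.
\]

\subsection{The preconditioner}

Preconditioning shortens the columns and loses almost none of the restricted eigenvalue.

\begin{lemma}\label{lem:pre}
We have $\max_j\Gamma_{jj}\le\rho^2$ and $\Gamma\preceq(p\rho^2/s)I_p$. Moreover,
\begin{equation}\label{eq:REpre}
\norm{\tilde Z\delta}_2\ge\tilde\kappa\norm\delta_{2,s}\qquad\text{whenever}\quad\norm\delta_1\le3\norm\delta_{1,s}.
\end{equation}
\end{lemma}

\begin{proof}
The ridge identity reads
\begin{equation}\label{eq:ridge}
\delta^T\Gamma\delta=\min_{g\in\R^p}\bigl\{\norm{Z(\delta-g)}_2^2+g^TV^{-1}g\bigr\}.
\end{equation}
Taking $g=\delta$ gives $\Gamma\preceq V^{-1}\preceq(p\rho^2/s)I_p$. The derivative of the objective \eqref{eq:V} with respect to $V_{jj}$ is $\Gamma_{jj}-\rho^2$. Hence $\Gamma_{jj}\le\rho^2$, with equality unless $V_{jj}=s/(p\rho^2)$. Since $\Gamma_{jj}\le1/V_{jj}$ and $\Delta\ge1$, in both cases
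\begin{equation}\label{eq:Vmax}
V_{jj}\le\rho^{-2}\le\eta^2/\kappa^2.
\end{equation}
The same conditions give $\rho^2\tr V\le s+\tr(V\Gamma)=s+\tr(I_n-\Theta)$.

Let $h$ attain the minimum in \eqref{eq:Delta}, and let $H$ attain $d_h$. Use $I_n-\Theta\preceq I_n$ on $H$ and $I_n-\Theta\preceq ZVZ^T$ on $H^\perp$. This gives $\tr(I_n-\Theta)\le h+d_h^2\tr V$. As $d_h^2\le\rho^2/2$ and $s\le h\le m\Delta^2$, we obtain
\begin{equation}\label{eq:Vtr}
\tr V\le4h/\rho^2\le4\eta^2m/\kappa^2.
\end{equation}

Now let $\norm\delta_1\le3\norm\delta_{1,s}$ and put $x=\norm\delta_{2,s}$. We may assume $\delta^T\Gamma\delta\le\kappa^2x^2$. Let $g$ be the minimizer in \eqref{eq:ridge}. By \eqref{eq:Vmax}, \eqref{eq:Vtr} and Cauchy--Schwarz, $\norm g_2\le\eta x$ and $\norm g_1\le2\eta\sqrt m\,x$. So $\gamma=\delta-g$ satisfies $\norm\gamma_{2,s}\ge(1-\eta)x$ and
\[
\norm\gamma_1\le3\norm\gamma_{1,s}+4\norm g_1\le3\norm\gamma_{1,s}+\frac{8\eta}{1-\eta}\sqrt m\,\norm\gamma_{2,s}.
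\]
Since $\eta\le1/9$, this puts $\gamma$ in $\cC(s,m)$. Therefore $\norm{\tilde Z\delta}_2\ge\norm{Z\gamma}_2\ge\kappa(1-\eta)x$.
\end{proof}

\subsection{The oracle Lasso}

We compare each stage with $\hat\beta(S)$, the Lasso that leaves the true variables unpenalized. Because $\lambda$ is small, this estimator may have many false positives. Write $\hat\beta(S)=\beta+\delta^o(\xi)$, so that
\[
\delta^o(\xi)\in\argmin_\delta\ \tfrac12\norm{\sigma_n\Theta^{1/2}\xi-\tilde Z\delta}_2^2+\lambda\norm{\delta_{S^c}}_1.
\]
Put $r(\xi)=\sigma_n\Theta^{1/2}\xi-\tilde Z\delta^o(\xi)$ and $z(\xi)=\tilde Z^Tr(\xi)$. The optimality conditions say that $z_S=0$, and that $z_j/\lambda$ is a subgradient of $|\cdot|$ at $\delta^o_j$ for $j\notin S$. Define
\[
A(\xi)=\{j:|z_j(\xi)|>\lambda/3\},\qquad b_1=\sigma_n\tilde\kappa^{-1}\sqrt{2\log(2p/\alpha)}.
\]
Then $\supp(\delta^o)\subseteq S\cup A$.

\begin{lemma}\label{lem:oracle}
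The event $\cT=\{|A|\le s/4,\ \norm{\delta^o}_\infty\le b_1\}$ has probability at least $1-\alpha-p^{-2}$.
\end{lemma}

\begin{proof}
Let primes refer to a second noise vector $\xi'$. Subgradients are monotone, so $\langle r-r',\tilde Z(\delta^o-\delta^{o\prime})\rangle\ge0$. Since $\Theta\preceq I_n$, it follows that
\begin{equation}\label{eq:lip}
\norm{r-r'}_2^2+\norm{\tilde Z(\delta^o-\delta^{o\prime})}_2^2\le\sigma_n^2\norm{\xi-\xi'}_2^2.
\end{equation}
Thus $r$ does not depend on the choice of minimizer, and by symmetry it is an odd function of $\xi$. By Lemma~\ref{lem:pre}, each $z_j$ is odd and $\rho\sigma_n$-Lipschitz. Gaussian concentration gives
\begin{equation}\label{eq:ztail}
\PP(|z_j|>\rho\sigma_nt)\le2e^{-t^2/2}.
\end{equation}

Let $G=\{\xi:|A(\xi)|\le s/4\}$ and $u=9\sqrt{\log(ep/s)}$, so that $\lambda=6\rho\sigma_nu$. We first show that $\PP(G^c)\le p^{-2}$. If $s<p^{2/3}$, then \eqref{eq:ztail} gives $\PP(A\ne\emptyset)\le2pe^{-2u^2}\le p^{-2}$.

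If $s\ge p^{2/3}$, consider
\[
F(\xi)=\Bigl\{\sum_j(|z_j|-\rho\sigma_nu)_+^2\Bigr\}^{1/2}.
\]
By \eqref{eq:lip} and Lemma~\ref{lem:pre}, $F$ is $\rho\sigma_n\sqrt{p/s}$-Lipschitz. Integrating \eqref{eq:ztail} yields $\E F^2\le4p\rho^2\sigma_n^2e^{-u^2/2}$, and so $\E F\le\rho\sigma_nu\sqrt s/4$. On $G^c$ we have $F>\rho\sigma_nu\sqrt s/2$. Hence
\[
\PP(G^c)\le\exp\Bigl(-\frac{u^2s^2}{32p}\Bigr)\le\exp(-2.5\,p^{1/3})\le p^{-2}.
\]

For $\xi,\xi'\in G$, the vector $\delta^o-\delta^{o\prime}$ has at most $3s/2$ nonzero entries, so \eqref{eq:REpre} applies to it. With \eqref{eq:lip} we get
\[
\norm{\delta^o-\delta^{o\prime}}_\infty\le\sigma_n\tilde\kappa^{-1}\norm{\xi-\xi'}_2.
\]
On the symmetric set $G$, the minimizer $\delta^o$ is therefore unique and odd, and each coordinate is $\sigma_n/\tilde\kappa$-Lipschitz. Extend $\delta^o_j$ to a function on $\R^n$ with the same Lipschitz constant, and take the odd part of the extension. The result has mean zero and equals $\delta^o_j$ on $G$. Concentration gives $\PP(\xi\in G,\ |\delta^o_j|>b_1)\le\alpha/p$, and a union bound finishes the proof.
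\end{proof}

\subsection{One reweighting step}

\begin{lemma}\label{lem:step}
On $\cT$ the following holds for every $U$. If $k=|U\triangle S|\le s$ and $|U\setminus S|\le s/4$, then
\[
\norm{\hat\beta(U)-\hat\beta(S)}_{2,s}\le\lambda\sqrt k/\tilde\kappa^2.
\]
\end{lemma}

\begin{proof}
Put $\delta=\hat\beta(U)-\hat\beta(S)$. Subtracting the optimality conditions gives $\Gamma\delta=z-\lambda g$, where $g_U=0$ and $g_j$ is a subgradient of $|\cdot|$ at $\hat\beta_j(U)$ for $j\notin U$. Consider the terms $(z_j-\lambda g_j)\delta_j$ of $\delta^T\Gamma\delta$. They vanish on $U\cap S$, and they are at most $\lambda|\delta_j|$ on $U\triangle S$. Outside $U\cup S$ they are nonpositive, by monotonicity. On $R=(U\cup S\cup A)^c$ we have $\hat\beta_j(S)=0$ and $|z_j|\le\lambda/3$, so they are at most $-\frac23\lambda|\delta_j|$. Hence
\begin{equation}\label{eq:basic}
\norm{\tilde Z\delta}_2^2+\tfrac23\lambda\norm{\delta_R}_1\le\lambda\norm{\delta_{U\triangle S}}_1.
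\end{equation}
Since $k\le s$, this gives $\norm{\delta_R}_1\le\frac32\norm\delta_{1,s}$. Since $|R^c|\le3s/2$, also $\norm{\delta_{R^c}}_1\le\frac32\norm\delta_{1,s}$. So \eqref{eq:REpre} applies, and \eqref{eq:basic} yields $\tilde\kappa^2\norm\delta_{2,s}^2\le\lambda\sqrt k\,\norm\delta_{2,s}$.
\end{proof}

\section{Proofs for Sections \ref{sec:general}--\ref{sec:graph}}

\subsection{Proof of Proposition \ref{prop:ic}}

For $A\ne S$, let $i=|S\setminus A|$ and $j=|A\setminus S|$. The projections $P_1=P_{A\cup S}-P_A$ and $P_2=P_{A\cup S}-P_S$ have rank at most $i+j$, and
\[
\operatorname{IC}(A)-\operatorname{IC}(S)=\norm{P_1Y}_2^2-\norm{P_2\epsilon}_2^2+45\sigma^2(j-i)\log p.
\]
At most $p^k$ sets have $i+j=k$, and $\PP(\chi_k^2>2k+3x)\le e^{-x}$. Take $x=4k\log p$. With probability at least $1-2p^{-2}$, both $\norm{P_1\epsilon}_2^2$ and $\norm{P_2\epsilon}_2^2$ are at most $15\sigma^2(i+j)\log p$ for all $A$. Then
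\[
\operatorname{IC}(A)-\operatorname{IC}(S)\ge\norm{P_1Y}_2^2+30\sigma^2(j-2i)\log p,
\]
which is positive if $j>2i$.

If $j\le2i$, then $i\ge1$ and $P_1X\beta=X\gamma$, where $\gamma$ has at most $3s$ nonzero entries and equals $\beta$ on $S\setminus A$. Thus $\gamma\in\cC(s,1)$ and $\norm{X\gamma}_2\ge\kappa\sqrt{ni}\,\bmin$. It follows that $\norm{P_1Y}_2^2\ge(15-\sqrt{45})^2\sigma^2i\log p>60\sigma^2i\log p$. \qed

\subsection{Proof of Lemma \ref{lem:maurey}}

We need only consider $\gamma\in\cC(s,m)\setminus\cC(s,1)$, for which $\norm\gamma_1\le4\sqrt m\norm\gamma_{2,s}$. Let $\tilde\gamma$ be the average of $s$ independent vectors, each equal to $\norm\gamma_1\sgn(\gamma_j)e_j$ with probability $|\gamma_j|/\norm\gamma_1$. Then $\tilde\gamma$ is $s$-sparse with mean $\gamma$, and
\[
\kappa(s,1)^2\norm\gamma_2^2\le\kappa(s,1)^2\,\E\norm{\tilde\gamma}_2^2\le\E\norm{Z\tilde\gamma}_2^2\le\norm{Z\gamma}_2^2+d_0^2\norm\gamma_1^2/s.
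\]
Dividing by $\norm\gamma_{2,s}^2$ proves the claim. \qed

\subsection{Proof of Corollaries \ref{cor:fixed} and \ref{cor:strong}}

A positive restricted eigenvalue forces $s\le n$. For Corollary~\ref{cor:fixed}, note that $K\ge1$ and take $m=\max\{1,\eta s/(16K^2)\}$. Then $\kappa(s,m)\ge\sqrt{1-\eta}/K$, by assumption if $m=1$ and by Lemma~\ref{lem:maurey} otherwise. With $h=s$, the right side of \eqref{eq:Delta} is at most $16K^2/\eta+K^2/(1-\eta)\le17K^2/\eta$. Apply Theorem~\ref{thm:main}, using $(1-\eta)^{-3/2}\le1+2\eta$.

For Corollary~\ref{cor:strong}, take $m=s$, $\eta=1/9$ and $\alpha=p^{-2}$. The choices $h=s$ and $h=n$ allow $\Delta^2=\min\{1+d_s^2/\kappa^2,\,n/s\}$. \qed

\subsection{Proof of Theorems \ref{thm:random} and \ref{thm:graph}}

Write $X=X_0+X_1$ with independent summands whose rows have covariances $\Sigma_0$ and $\Sigma_1$. The columns of $X_1$ lie in a subspace $H$ of dimension $s$ that is independent of $X_0$. With probability at least $1-pe^{-n/2}$, all columns of $X_0$ have norm at most $2\sqrt n$, and then $d_s\le2$.

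Take $m=\max\{1,s/(32K^2)\}$. Lemma~\ref{lem:maurey}, applied to $\Sigma_0^{1/2}$, gives $\norm{\Sigma_0^{1/2}\gamma}_2\ge\norm\gamma_{2,s}/(\sqrt2K)$ on $\cC(s,m)$. Projecting $X$ onto $H^\perp$ leaves a Gaussian matrix with $n-s$ rows and covariance $\Sigma_0$. By \eqref{eq:RWY}, \eqref{eq:incl} and $n\ge CK^2s\log p$, we get $\kappa(s,m)\ge1/(8K)$ with probability at least $1-Cp^{-2}$. The right side of \eqref{eq:Delta} is then at most $32K^2+256K^2\le(17K)^2$. Theorem~\ref{thm:random} follows from Theorem~\ref{thm:main} by conditioning on $X$.

Assumption~\ref{ass:Sigma} passes to principal submatrices, and the noise in each nodewise regression is independent of its design. A union bound over the nodes gives Theorem~\ref{thm:graph}. \qed

\section{Proofs for Section \ref{sec:lower}}

\subsection{Proof of Proposition \ref{prop:info} and Corollary \ref{cor:sharp}}

Put $n'=n-2s$, $\vartheta=144\sqrt{s\log p/n'}\le1/2$ and $\kappa'=\kappa/(1-\vartheta)$. Let $Z$ be block diagonal with blocks $\kappa'I_{2s}$ and $4\kappa'G/\sqrt{n'}$. Here $G$ is a realization of an $n'\times(p-2s)$ standard Gaussian matrix that satisfies \eqref{eq:RWY} and has column norms at most $2\sqrt{n'}$. The columns of $Z$ have norm at most $16\kappa\le1$. On $\cC(s,s)$,
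\[
\norm{Z\gamma}_2\ge\kappa'\bigl(\norm\gamma_2-36\sqrt{\log p/n'}\,\norm\gamma_1\bigr)\ge\kappa\norm\gamma_2.
\]

For (a), apply Fano's inequality to the $p$ vectors $\underline\beta e_j$. Each of the corresponding laws has divergence at most $128\kappa^2n\underline\beta^2/\sigma^2$ from the law under $\beta=0$.

For (b), let $S$ be a uniform $s$-subset of $\{1,\dots,2s\}$ and let $\beta=\underline\beta1_S$. The Bayes selector picks the $s$ largest of $Y_1,\dots,Y_{2s}$. It is correct only if $\kappa'\sqrt n\,\underline\beta/\sigma$ exceeds the sum of two maxima of $s$ standard normal variables. This sum is $(2+o_P(1))\sqrt{2\log s}$, while $\kappa'\sim\kappa$.

In Corollary~\ref{cor:sharp} the hypotheses imply $\log s\sim\log p$. The lower bound follows from (b). The upper bound follows from Corollary~\ref{cor:fixed}, with its parameters $\eta$ and $\alpha$ tending to zero slowly. \qed

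\subsection{Proof of Theorem \ref{thm:low}}

It suffices to treat $n=n_0$. For larger $n$, multiply the design by $\sqrt{n/n_0}$, append zero rows, and multiply $\beta$ by $\sqrt{n_0/n}$. This preserves the Gram matrix $Z^TZ$ and only appends pure noise to $Y$. Below, $n$ is large and constants may depend on $a$.

\paragraph{Construction.}
Let $q=\lceil16/a^2\rceil$. There is a law $\nu$ on a bounded interval $[-B,B]$ whose first $q$ moments are those of $N(0,1)$. Indeed, restrict the normal density to $[-B,B]$, and add on $[-1,1]$ the polynomial of degree at most $q$ whose moments of orders $0,\dots,q$ equal those of the removed tails. This polynomial tends to zero as $B\to\infty$, so the sum is a density for large $B$.

Set $C_1=4B+14$ and
\[
\omega=\min\{(p/n)^{1/6},n^{a/8}\},\quad k=\lceil\sqrt n\,\omega^2\rceil,\quad\mu=4C_1\sqrt N,\quad t^2=\frac{k\log\omega}{17\mu^2},\quad\tau=\frac{C_1\kappa\sqrt n}\mu.
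\]
Then $\omega\ge(\log n)^3$, $D=\lfloor\sqrt\omega\rfloor$, $k\le\min(s,N)$ and $\tau\le1/4$. For small $c$ we also have $\mu\le\sqrt n/4$.

Draw the following independently: a uniform $k$-subset $S$; a uniform unit vector $\theta\in\R^n$; a standard Gaussian $n\times p$ matrix $G$; a vector $u\in\R^p$ with independent entries of law $\nu$; and $\xi\sim N(0,I_n)$. With $v=1_S/\sqrt k$ and $\Pi=I_n-\theta\theta^T$, define
\[
W=\Pi G(I_p-vv^T)+\theta(\mu v+u)^T,\qquad X=\tau W,\qquad\beta=\frac{\sigma t\sqrt n}{\tau(\mu+\langle u,v\rangle)}\,v.
\]
Note that $Wv=(\mu+\langle u,v\rangle)\theta$ and $|\langle u,v\rangle|\le B\sqrt k\le\mu/2$. Therefore $Y=X\beta+\sigma\xi=\sigma y$, where $y=t\sqrt n\,\theta+\xi$. Under $\QQ$, let $Y$ have the same law as under $\PP$, and let $W=X/\tau$ be an independent standard Gaussian matrix.

\paragraph{Proof of (a).}
The definitions give $\bmin\ge2\sigma t/(3C_1\kappa\sqrt k)\ge c\sigma\kappa^{-1}\sqrt{\log(p/n)/N}$. With probability tending to one, all columns of $W$ have norm at most $4\sqrt n$, and so those of $X$ have norm at most $\sqrt n$.

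Let $\delta\in\cC(s,m)$, and write $\delta=xv+w$ with $w\perp v$. Put $k'=\max(k,m)\le\min(s,N)$. The cone condition gives
\[
\norm\delta_1\le4\sqrt{k'}|x|+4\sqrt s\norm w_2,\qquad\norm w_1\le5\sqrt{k'}|x|+4\sqrt s\norm w_2.
\]
Since $\Pi W\delta=\Pi Gw$, the bound \eqref{eq:RWY} with $n-1$ rows shows that, with probability tending to one and for all such $\delta$,
\[
\norm w_2\le5\norm{W\delta}_2/\sqrt n+40\sqrt{\log p/n}\,\norm w_1.
\]
If $400\sqrt{s\log p/n}\le1$, these inequalities imply
\[
\norm w_2\le10\norm{W\delta}_2/\sqrt n+\sqrt{k'/s}\,|x|,\qquad\norm\delta_1\le8\sqrt N|x|+\norm{W\delta}_2.
\]
Next, $\theta^TW\delta=\mu x+\langle u,\delta\rangle$, so $\mu|x|\le\norm{W\delta}_2+B\norm\delta_1$. This is where the boundedness of $\nu$ is used. As $\mu\ge16B\sqrt N$, we get $|x|\le2(1+B)\norm{W\delta}_2/\mu$. Hence $\norm\delta_2\le C_1\norm{W\delta}_2/\mu$, which is the same as $\norm{Z\delta}_2\ge\kappa\norm\delta_2$.

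\paragraph{Proof of (b).}
Reject $\QQ$ if $|\hat S|=k$ and $\norm{W1_{\hat S}}_2\le\sqrt{kn}/2$. Under $\PP$ this happens whenever $\hat S=S$, because $\norm{Wv}_2\le3\mu/2<\sqrt n/2$. Under $\QQ$, a union bound over $k$-subsets shows that it has probability at most $p^ke^{-cn}\to0$.

\paragraph{Proof of (c): reduction to two replicas.}
Let $H_\alpha$ be the orthonormal Hermite polynomials in the entries of $W$, and put $M_\alpha(y)=\E_\PP[H_\alpha(W)\mid y]$. Expand $f=\sum_{|\alpha|\le D}f_\alpha(y)H_\alpha(W)$. Since $y$ has the same law under $\PP$ and $\QQ$, Cauchy--Schwarz gives
\[
|\E_\PP f-\E_\QQ f|^2\le\operatorname{Var}_\QQ(f)\ \E\sum_{1\le|\alpha|\le D}M_\alpha(y)^2.
\]
Let $(\theta,v)$ and $(\theta',v')$ be conditionally independent draws from the posterior given $y$, and set
\[
R=\sum_{|\alpha|\le D}\E[H_\alpha(W)\mid\theta,v]\;\E[H_\alpha(W)\mid\theta',v'].
\]
Given $(\theta,v)$, the matrix $W$ is independent of $y$. Thus $\E R=1+\E\sum_{1\le|\alpha|\le D}M_\alpha(y)^2$, and it remains to show that $\E R\le1+o(1)$.

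Put $\ell=|S\cap S'|$ and $\chi=\langle\theta,\theta'\rangle$. The sets $S$ and $S'$ are independent and uniform, so $\E\binom\ell j\le(k^2/p)^j/j!$. Therefore
\begin{equation}\label{eq:overlap}
\E\,\omega^\ell\le\exp(\omega k^2/p)=1+o(1),\qquad\PP(\ell>\omega)\le2\omega^{-\omega}.
\end{equation}
Given $y$, the components of $\theta$ and $\theta'$ orthogonal to $y$ have independent uniform directions. Their inner product exceeds $\omega/\sqrt n$ in absolute value with probability at most $2e^{-\omega^2/4}$. Also $t^2\ge\omega/\sqrt n$. Outside an event of probability $e^{-c\sqrt n}$, we have $|\langle\theta,y\rangle|\le2t\sqrt n$ and $\norm y_2\ge\sqrt n/2$, and the same holds for $\theta'$. It follows that the event
\[
\mathcal E=\{\ell\le\omega,\ |\chi|\le17t^2\}
\]
satisfies $\PP(\mathcal E^c)\le e^{-\omega}$.

\paragraph{Proof of (c): expansion in diagrams.}
For $T\in\R^{n\times p}$, the Hermite generating function is
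\begin{align}
\phi(T)&=\sum_\alpha\E[H_\alpha(W)\mid\theta,v]\frac{T^\alpha}{\sqrt{\alpha!}}
=\E\bigl[e^{\langle T,W\rangle-\norm T_F^2/2}\bigm|\theta,v\bigr]\nonumber\\
&=\exp(\mu\theta^TTv)\ \exp\Bigl(-\frac12\sum_x(x^TTv)^2\Bigr)\prod_{j=1}^p\Bigl(1+\sum_{l>q}\nu_l(\theta^TTe_j)^l\Bigr).\label{eq:gen}
\end{align}
Here $x$ runs over an orthonormal basis of $\theta^\perp$, and the $\nu_l$ are the Taylor coefficients of $z\mapsto\E e^{zu_1-z^2/2}$. They vanish for $1\le l\le q$ by moment matching, and $|\nu_l|\le e^{B+1}$ by Cauchy's estimate.

Give polynomials in $T$ the inner product that makes the monomials $T^\alpha/\sqrt{\alpha!}$ orthonormal. Then $R$ is the inner product of the parts of degree at most $D$ of $\phi$ and of its primed copy $\phi'$. For products of linear forms,
\begin{equation}\label{eq:wick}
\Bigl\langle\prod_{i\le d}\langle A_i,T\rangle,\ \prod_{i\le d}\langle A_i',T\rangle\Bigr\rangle=\sum_\pi\prod_{i\le d}\langle A_i,A'_{\pi(i)}\rangle,
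\end{equation}
where $\pi$ runs over permutations. Expanding \eqref{eq:gen} produces three kinds of factors. We call them vertices, and call their linear forms legs:
\begin{itemize}
\item type $\mathsf M$ has one leg $\mu\theta v^T$;
\item type $\mathsf P$ has two legs $xv^T$, and is summed over $x$;
\item type $\mathsf F$ has $l>q$ legs $\theta e_j^T$, and is summed over $j$.
\end{itemize}
By \eqref{eq:wick}, $R$ is a sum over diagrams in which the legs from $\phi$ are matched with those from $\phi'$ by at most $D$ edges.

Every leg has rank one, so each edge contributes an inner product in $\R^n$ times an inner product in $\R^p$. Fix the indices $j$ and sum over the basis vectors $x$. The factors from $\R^n$ then combine along paths and cycles through the $\mathsf P$ vertices, each of which inserts a projection $\Pi$ or $\Pi'$. An edge with no $\mathsf P$ endpoint gives $\chi$. Any longer path gives at most $1$ in absolute value. A cycle gives at most $n$ and contains at least two $\mathsf{PP}$ edges, so we charge $\sqrt n$ to each $\mathsf{PP}$ edge. The factor from $\R^p$ is $\ell/k$ for an edge with no $\mathsf F$ endpoint, at most $k^{-1/2}$ for an edge with one, and at most $1$ for an edge with two.

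Put $\varsigma=n^{-a/8}\le1/\omega$. The choice of parameters gives $t^2\le\varsigma^5$. On $\mathcal E$ the weights of the edges are bounded as follows:
\[
\begin{array}{ll}
\mathsf{MM}:&\mu^2|\chi|\ell/k\le\ell\log\omega,\\[2pt]
\mathsf{MP},\ \mathsf{PP}:&\sqrt n\,\ell/k\le1/\omega,\\[2pt]
\mathsf{MF}:&\mu|\chi|/\sqrt k\le t\sqrt{17\log\omega}\le\varsigma^2,\\[2pt]
\mathsf{PF}:&k^{-1/2}\le\varsigma^2,\\[2pt]
\mathsf{FF}:&|\chi|\le\varsigma^2.
\end{array}
\]
The sum over $j$ at an $\mathsf F$ vertex costs a factor of at most $p\le\varsigma^{-q/2}$. We pay for it by charging $\varsigma^{-1/2}$ to each leg of that vertex. After this, every edge other than an $\mathsf{MM}$ edge has weight at most $1/\omega$.

It remains to count the diagrams. Suppose that the two sides have $i$ and $i'$ vertices of type $\mathsf M$, and that there are exactly $g$ edges of type $\mathsf{MM}$. The number of choices for these edges, times the Taylor coefficients $1/(i!\,i'!)$, is
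\[
\frac{\binom ig\binom{i'}gg!}{i!\,i'!}\le\frac1{g!}.
\]
Suppose that $d$ other edges remain. On each side, the numbers of remaining $\mathsf M$ and $\mathsf P$ vertices and the ordered list of degrees of the $\mathsf F$ vertices can be chosen in at most $(d+1)^22^d\le8^d$ ways. The remaining coefficients have product at most $e^{(B+1)d}$ on each side, and there are at most $d!\le D^d$ matchings. With $C_2=64e^{2B+2}$, we conclude that on $\mathcal E$,
\[
|R|\le\sum_{g\ge0}\frac{(\ell\log\omega)^g}{g!}\sum_{d=0}^D\Bigl(\frac{C_2D}\omega\Bigr)^d=(1+o(1))\,\omega^\ell.
\]
Outside $\mathcal E$ we use only $\ell\le k$ and $|\chi|\le1$. Every edge then has weight at most $n$, and the same count gives $|R|\le n^{4D}$. By \eqref{eq:overlap},
\[
\E R\le(1+o(1))\,\E\,\omega^\ell+n^{4D}e^{-\omega}=1+o(1),
\]
because $D\le\sqrt\omega$ and $\omega\ge(\log n)^3$. \qed

\subsection{Proof of Corollary \ref{cor:low}}

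Apply Theorem~\ref{thm:low} with $\min(a,1/10)$ in place of $a$, and with $m=1$, $\kappa=1/K$ and $n_0=\lceil s\log p/c\rceil$. Then $N=n_0/K^2\ge n_0^{3/5}$. For large $p$ we also have $s\ge n_0^{3/5}$, $n_0(\log n_0)^{18}\le p\le n_0^{1/a}$ and $\log(p/n_0)\ge\frac12\log(p/s)$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

We work on the event $\cT$ of Lemma~\ref{lem:oracle}. Put $b_2=b-b_1$. Since $108/(1-\eta)^2\le140$, the choice of $b$ gives $b_2\ge2\lambda/\tilde\kappa^2$. Because $\bmin\ge2b$,
\[
|\hat\beta_j(S)|\ge b+b_2\quad(j\in S),\qquad|\hat\beta_j(S)|\le b-b_2\quad(j\notin S).
\]
Let $k_t=|U_t\triangle S|$, and suppose that $U_t$ satisfies the hypotheses of Lemma~\ref{lem:step}. This is true for $U_0=\emptyset$. By \eqref{eq:iter} and the last display, every $j\in U_{t+1}\triangle S$ has $|\hat\beta_j(U_t)-\hat\beta_j(S)|\ge b_2$. Lemma~\ref{lem:step} therefore gives
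\[
\min(k_{t+1},s)\,b_2^2\le\frac{\lambda^2k_t}{\tilde\kappa^4}\le\frac{b_2^2k_t}4.
\]
As $k_t\le s$, we obtain $k_{t+1}\le k_t/4\le s/4$, so $U_{t+1}$ again satisfies the hypotheses. By induction $k_T\le4^{-T}s<1$, which means that $\hat S=S$. \qed

\begin{thebibliography}{99}\small
\bibitem[Bellec et al.(2018)]{BLT} Bellec, P. C., Lecu\'e, G. and Tsybakov, A. B. (2018). Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46, 3603--3642.
\bibitem[Bellec and Tsybakov(2017)]{BT} Bellec, P. C. and Tsybakov, A. B. (2017). Bounds on the prediction error of penalized least squares estimators with convex penalty. In \emph{Modern Problems of Stochastic Analysis and Statistics}. Springer.
\bibitem[Bickel et al.(2009)]{BRT} Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. \emph{Ann. Statist.} 37, 1705--1732.
\bibitem[Buhai et al.(2024)]{BDT} Buhai, R.-D., Ding, J. and Tiegel, S. (2024). Computational-statistical gaps for improper learning in sparse linear regression. arXiv:2402.14103.
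\bibitem[Butucea et al.(2018)]{BNST} Butucea, C., Ndaoud, M., Stepanova, N. A. and Tsybakov, A. B. (2018). Variable selection with Hamming loss. \emph{Ann. Statist.} 46, 1837--1875.
\bibitem[\'Cevid et al.(2020)]{CBM} \'Cevid, D., B\"uhlmann, P. and Meinshausen, N. (2020). Spectral deconfounding via perturbed sparse linear models. \emph{J. Mach. Learn. Res.} 21.
\bibitem[Chen et al.(2026)]{CLTZ} Chen, Z., Li, J., Tian, K. and Zhu, Y. (2026). Separating oblivious and adaptive models of variable selection. arXiv:2602.16568.
\bibitem[Chernozhukov et al.(2017)]{CHL} Chernozhukov, V., Hansen, C. and Liao, Y. (2017). A lava attack on the recovery of sums of dense and sparse signals. \emph{Ann. Statist.} 45, 39--76.
\bibitem[Diakonikolas et al.(2017)]{DKS} Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In \emph{Proc. FOCS}.
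\bibitem[Fan et al.(2014)]{FXZ} Fan, J., Xue, L. and Zou, H. (2014). Strong oracle optimality of folded concave penalized estimation. \emph{Ann. Statist.} 42, 819--849.
\bibitem[Feng and Zhang(2019)]{FZ} Feng, L. and Zhang, C.-H. (2019). Sorted concave penalized regression. \emph{Ann. Statist.} 47, 3069--3098.
\bibitem[Gao and Aragam(2025)]{GA} Gao, M. and Aragam, B. (2025). Optimality and computational barriers in variable selection under dependence. arXiv:2510.03990.
\bibitem[Hopkins(2018)]{Hopkins} Hopkins, S. B. (2018). \emph{Statistical Inference and the Sum of Squares Method}. Ph.D. thesis, Cornell University.
\bibitem[Jia and Rohe(2015)]{JR} Jia, J. and Rohe, K. (2015). Preconditioning the Lasso for sign consistency. \emph{Electron. J. Stat.} 9, 1150--1172.
\bibitem[Kelner et al.(2024)]{KKMR} Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2024). Lasso with latents: efficient estimation, covariate rescaling, and computational-statistical gaps. arXiv:2402.15409.
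\bibitem[Kiefer and Wolfowitz(1960)]{KW} Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. \emph{Canad. J. Math.} 12, 363--366.
\bibitem[Kunisky et al.(2019)]{KWB} Kunisky, D., Wein, A. S. and Bandeira, A. S. (2019). Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.
\bibitem[Meinshausen and B\"uhlmann(2006)]{MB} Meinshausen, N. and B\"uhlmann, P. (2006). High-dimensional graphs and variable selection with the Lasso. \emph{Ann. Statist.} 34, 1436--1462.
\bibitem[Ndaoud(2020)]{Ndaoud} Ndaoud, M. (2020). Scaled minimax optimality in high-dimensional linear regression: a non-convex algorithmic regularization approach. arXiv:2008.12236.
\bibitem[Ndaoud and Tsybakov(2020)]{NT} Ndaoud, M. and Tsybakov, A. B. (2020). Optimal variable selection and adaptive noisy compressed sensing. \emph{IEEE Trans. Inform. Theory} 66, 2517--2532.
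\bibitem[Oliveira(2016)]{Oliveira} Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166, 1175--1194.
\bibitem[Raskutti et al.(2010)]{RWY} Raskutti, G., Wainwright, M. J. and Yu, B. (2010). Restricted eigenvalue properties for correlated Gaussian designs. \emph{J. Mach. Learn. Res.} 11, 2241--2259.
\bibitem[Rudelson and Zhou(2013)]{RZ} Rudelson, M. and Zhou, S. (2013). Reconstruction from anisotropic random measurements. \emph{IEEE Trans. Inform. Theory} 59, 3434--3447.
\bibitem[van de Geer et al.(2011)]{GBZ} van de Geer, S., B\"uhlmann, P. and Zhou, S. (2011). The adaptive and the thresholded Lasso for potentially misspecified models (and a lower bound for the Lasso). \emph{Electron. J. Stat.} 5, 688--749.
\bibitem[Wainwright(2009)]{Wain} Wainwright, M. J. (2009). Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. \emph{IEEE Trans. Inform. Theory} 55, 5728--5741.
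\bibitem[Zhang(2010)]{CZhang} Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave penalty. \emph{Ann. Statist.} 38, 894--942.
\bibitem[Zhang(2013)]{TZhang} Zhang, T. (2013). Multi-stage convex relaxation for feature selection. \emph{Bernoulli} 19, 2277--2293.
\bibitem[Zhang et al.(2014)]{ZWJ} Zhang, Y., Wainwright, M. J. and Jordan, M. I. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. arXiv:1402.1918.
\bibitem[Zhou et al.(2009)]{ZGB} Zhou, S., van de Geer, S. and B\"uhlmann, P. (2009). Adaptive Lasso for high dimensional regression and Gaussian graphical modeling. arXiv:0903.2515.
\bibitem[Zou(2006)]{Zou} Zou, H. (2006). The adaptive Lasso and its oracle properties. \emph{J. Amer. Statist. Assoc.} 101, 1418--1429.
\end{thebibliography}

\end{document}
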